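# The Fermi-Pasta-Ulam lattice in two and more dimensions: the KP-II limit and scattering in the energy space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the scalar Fermi-Pasta-Ulam (FPU) lattice on $\mathbb Z^d$ at small total energy $E$. For $d=2$, we show that every solution is approximated in the energy norm, up to an explicit linear phase, by a superposition of independent Kadomtsev-Petviashvili (KP-II) waves, one for each narrow sector of directions. The relative error is a positive power of $E$ up to times of order $E^{-3}\log(1/E)$. In particular, the KP-II approximation holds for arbitrary $L^2$ profiles, in every direction, and on arbitrary intervals of KP-II time. Earlier results needed nine derivatives and, in general directions, were conditional. For $d\ge3$, we show that every small-energy solution scatters. The proofs extend the low-regularity method of Koch and Liu (2026) from the chain to higher dimensions.

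## 1. Introduction

### 1.1. Fermi-Pasta-Ulam lattices

The scalar FPU lattice models a crystal whose particles, labelled by $n\in\mathbb Z^d$, are joined to their nearest neighbors by anharmonic springs. Let $q(n)$ and $p(n)$ be the displacement and the momentum, let $D_\nu$ be the forward difference in the $\nu$-th coordinate, and let $r_\nu=D_\nu q$. The Hamiltonian is

$$H=\sum_{n\in\mathbb Z^d}\Big(\frac12p(n)^2+\sum_{\nu=1}^dV_\nu(r_\nu(n))\Big),\tag{1.1}$$

and the equations of motion are

$$\partial_tr_\nu=D_\nu p,\qquad \partial_tp=-\sum_{\nu=1}^dD_\nu^*V_\nu'(r_\nu).\tag{1.2}$$

We assume that

$$V_\nu\in C^4(\mathbb R),\qquad V_\nu(0)=V_\nu'(0)=0,\qquad V_\nu''(0)=1,\tag{1.3}$$

and we write $\alpha_\nu=V_\nu'''(0)$.

For $d=1$, long waves follow the Korteweg-de Vries (KdV) equation. This was proved by Schneider and Wayne [SW] for smooth data and by Hong, Kwak, and Yang [HKY] in $H^s$, $s>\frac34$. Koch and Liu [KL] recently reached the regularity of the Hamiltonian. They obtained the KdV limit for $L^2$ data on arbitrary time intervals, with the error measured in $H^{-1}$. Independently, Hong and Jang [HJ] proved an $L^2$ error bound for $H^s$ data with $s>0$.

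For $d=2$, the expected long-wave model is the KP-II equation [DEWZ]. Gallone and Pasquali [GP] justified it on periodic domains. On the infinite lattice, Hristov and Pelinovsky [HP] treated a vector model along the axes and the diagonal, and Pelinovsky and Schneider [PS] treated (1.2) with a cubic potential. The last two works require profiles in $H^9$, conditions on their antiderivatives, and a time interval on which these properties persist.

For a general direction, the theorem in [PS] also assumes regularity of solutions to KP-II and to an auxiliary linearized equation. Whether decaying waves can satisfy these assumptions is posed there as an open problem. Thus the KP-II approximation has remained unproved for finite-energy waves in general directions, and for rough waves in any direction.

For $d\ge3$, one expects dispersion to prevail at small energy. Decay of the linear flow was established in [Sch, BCH], and small solutions of lattice equations with sufficiently high powers were studied in [MP, BCH, Wa]. The force in (1.2) is quadratic, which is too low a power for a direct Strichartz argument. To our knowledge, scattering in the energy space has not been shown for (1.2).

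In this paper, we settle both problems. For $d=2$, we justify the KP-II approximation for all $L^2$ profiles and all directions, as a special case of a description of *all* small-energy solutions. For $d\ge3$, we prove small-energy scattering.

### 1.2. The KP-II limit in two dimensions

The energy space is

$$\mathcal H=\big\{z=(r,p)\in\ell^2(\mathbb Z^d;\mathbb R^{d+1}):D_\nu r_{\nu'}=D_{\nu'}r_\nu\text{ for all }\nu,\nu'\big\}.$$

Norms without a subscript are $\ell^2$- or $L^2$-norms.

**Proposition 1.1 (Global well-posedness).** *If $z_0\in\mathcal H$ is sufficiently small, then (1.2) has a unique solution $z\in C^1(\mathbb R;\mathcal H)$ with $z(0)=z_0$, and $\|z(t)\|\le2\|z_0\|$ for all $t$.*

We identify $\mathbb T^d$ with $(-\pi,\pi]^d$. We write $\mathcal Ff=\widehat f$ for $\sum_n f(n)e^{-ik\cdot n}$ or $\int f(x)e^{-ik\cdot x}dx$, and frequency integrals carry the factor $(2\pi)^{-d}$. Define

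$$\omega(k)=\Big(\sum_\nu|e^{ik_\nu}-1|^2\Big)^{1/2},\qquad\gamma_\nu(k)=\frac{e^{ik_\nu}-1}{i\omega(k)},\qquad a=\mathcal Az=\frac12\Big(\sum_\nu\overline{\gamma_\nu}\,\widehat r_\nu-\widehat p\Big).$$

The map $\mathcal A:\mathcal H\to L^2(\mathbb T^d;\mathbb C)$ is a real-linear bijection. With $f^*(k)=\overline{f(-k)}$, we have

$$\widehat r_\nu=\gamma_\nu a+(\gamma_\nu a)^*,\qquad\widehat p=-a-a^*,\qquad\|z\|=2\|a\|.\tag{1.4}$$

Let $d=2$. Given a direction $e=(\cos\vartheta,\sin\vartheta)$, let $x,y$ be the coordinates along $e,e^\perp$, and let $k_\parallel,k_\perp$ be the dual coordinates. The KP-II equation in the direction $e$ is

$$\partial_tu+\partial_xu+\kappa_e\partial_x^3u+\tfrac12\partial_x^{-1}\partial_y^2u+\mu_e\partial_x(u^2)=0,\tag{1.5}$$

where

$$\kappa_e=\frac{\cos^4\vartheta+\sin^4\vartheta}{24},\qquad\mu_e=\frac{\alpha_1\cos^3\vartheta+\alpha_2\sin^3\vartheta}{4}.$$

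Its dispersion relation is $\omega_e(k)=k_\parallel-\kappa_ek_\parallel^3+k_\perp^2/(2k_\parallel)$.

We use the following theorem of Bourgain [Bo]; see also [TT, Ha]. For real data in $L^2(\mathbb R^2)$, the Duhamel form of (1.5) has a global solution in $C(\mathbb R;L^2)$. It conserves the $L^2$-norm, depends continuously on the data on compact time intervals, and lies in $C(\mathbb R;H^2)$ for $H^\infty$ data. Solutions to KP-II always mean these solutions.

An *$\ell$-net* is a finite set of directions $\{e_j\}$ in which consecutive angular gaps lie in $[\ell,2\ell]$. Let $\phi_j(k)$ be the function of the polar angle of $k$ that equals $1$ at $e_j$, equals $0$ at the other points of the net, and is linear in between. We set $\phi_j=0$ outside $(-\pi,\pi]^2$ and put $\Sigma_j=\{\phi_j>0\}$. Then $\sum_j\phi_j=1$ on $\mathbb T^2\setminus\{0\}$.

**Theorem 1.2 (Decomposition into KP-II waves).** *Let $d=2$. There are an absolute constant $c_*>0$ and constants $E_0,C>0$, depending only on $V_1,V_2$, with the following property.*

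*Let $0<E\le E_0$ and let $\{e_j\}$ be an $E^{9/10}$-net. Let $z$ solve (1.2) in $\mathcal H$, let $a=\mathcal Az$, and let $u_j$ solve (1.5) with $e=e_j$. Suppose that*

$$\|z(0)\|^2\le E,\qquad\sum_j\|u_j(0)\|^2\le E,$$

*and set $\mathcal D_0=\big(\sum_j\|\phi_j(a(0)-\widehat u_j(0))\|^2\big)^{1/2}$. Then, for all $t\in\mathbb R$,*

$$\Big\|a(t)-\sum_j\phi_j\,e^{it(\omega_{e_j}-\omega)}\,\widehat u_j(t)\Big\|\le Ce^{CE^3|t|}\big(\mathcal D_0+E^{\frac12+c_*}\big).\tag{1.6}$$

The theorem applies to every small $z(0)\in\mathcal H$. Indeed, the choice

$$\widehat u_j(0)=\mathbf 1_{\Sigma_j}a(0)+(\mathbf 1_{\Sigma_j}a(0))^*$$

gives $\mathcal D_0=0$ and $\sum_j\|u_j(0)\|^2=\|z(0)\|^2$. With $E=\|z(0)\|^2$, the relative error is then $O(E^{c_*/2})$ for $|t|\le\frac{c_*}{2C}E^{-3}\log\frac1E$.

The phase factor in (1.6) restores the lattice dispersion, which is needed because the energy may sit at wavelengths of order one. For long waves it disappears, and we recover the classical form of the approximation. For $f\in L^2(\mathbb R^2)$, let $\Pi f$ be the lattice function whose Fourier transform is the restriction of $\widehat f$ to $(-\pi,\pi]^2$.

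**Theorem 1.3 (Long-wave limit).** *Let $d=2$ and let $\mathcal E$ be a finite set of directions. For each $e\in\mathcal E$, let $U_e\in C(\mathbb R;L^2(\mathbb R^2))$ be any solution to*

$$\partial_sU+\kappa_e\partial_x^3U+\tfrac12\partial_x^{-1}\partial_y^2U+\mu_e\partial_x(U^2)=0.$$

*In the coordinates attached to $e$, define*

$$u_e^\varepsilon(t,x,y)=\varepsilon^2U_e\big(\varepsilon^3t,\varepsilon(x-t),\varepsilon^2y\big),\qquad Z^\varepsilon(t)=\sum_{e\in\mathcal E}(e,-1)\,\Pi u^\varepsilon_e(t).$$

*Then there exist data $z_0^\varepsilon\in\mathcal H$ with $\|z_0^\varepsilon-Z^\varepsilon(0)\|=o(\varepsilon^{1/2})$. For any such data and any $T>0$, the solutions $z^\varepsilon$ to (1.2) satisfy*

$$\lim_{\varepsilon\to0}\ \varepsilon^{-1/2}\sup_{|t|\le T\varepsilon^{-3}}\|z^\varepsilon(t)-Z^\varepsilon(t)\|=0.$$

Since $\|u_e^\varepsilon\|=\varepsilon^{1/2}\|U_e\|$, this is strong convergence in the topology of the data.

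We take our strategy from Koch and Liu [KL]. Both equations are written in the interaction representation, where one function space serves for the two linear flows. Uniform trilinear estimates at the level of the Hamiltonian follow from transversality and lower bounds on the phases. Conservation of energy then allows us to iterate.

Two difficulties are specific to the plane.

First, a continuum of directions replaces the two counter-propagating waves. We prove a trilinear estimate with a gain whenever the frequencies, or the angles between them, are much larger than $E$. Because of this gain, only long and almost parallel waves interact, the sectors decouple, and no derivatives are lost.

Second, the Hessian of $\omega$ degenerates on a curve, so the $L^4$ estimate of KP-II is available only with a loss. We absorb this loss by a modulation weight of the type used for KP-II in [Bo, TT, Ha].

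**Remark 1.4.** We have not optimized $c_*$. For smooth profiles moving along an axis, [PS] gives the smaller error $O(\varepsilon^{5/2})$. We do not verify the regularity assumptions made in [PS] for oblique waves. Theorem 1.3 shows that the limit holds without them.

### 1.3. Scattering in three and more dimensions

**Theorem 1.5 (Small-energy scattering).** *Let $d\ge3$. There are $E_0,C>0$ such that the following holds for every $z_0\in\mathcal H$ with $\|z_0\|^2\le E_0$. The solution to (1.2) satisfies $\|z\|_{L^4(\mathbb R;\ell^4)}\le C\|z_0\|$. Moreover, there are $a_\pm\in L^2(\mathbb T^d)$ with $\|a_\pm-\mathcal Az_0\|\le C\|z_0\|^2$ and*

$$\lim_{t\to\pm\infty}\big\|z(t)-\mathcal A^{-1}(e^{-it\omega}a_\pm)\big\|=0.$$

No decay or symmetry of the data is required. The $L^4$ bound excludes small nonzero solutions that are periodic in time, or periodic up to a lattice translation. Hence breathers and solitary waves have a positive threshold in the energy norm. For breathers, such thresholds were predicted by Flach, Kladko, and MacKay [FKM].

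### 1.4. Organization of the paper

Section 2 collects notation and preliminary lemmas. Section 3 proves Proposition 1.1 and passes to the interaction representation. Section 4 contains the multilinear estimates. Theorems 1.2 and 1.3 are proved in Section 5, and Theorem 1.5 in Section 6.

## 2. Notation, function spaces, and preliminary lemmas

### 2.1. Notation

Implicit constants depend only on $d$ and the potentials. We treat positive times, as negative times are handled identically. We write $\langle x\rangle=(1+x^2)^{1/2}$ and $\theta(k)=k/|k|$. For dyadic $N$, $P_N$ is multiplication by the indicator of $\{N\le\omega<2N\}$. We also set

$$S(t)f=\mathcal F^{-1}(e^{-it\omega}f).$$

The function $\omega$ is even and subadditive, and $\omega(k)\sim|k|$ on $\mathbb T^d$.

A *lattice triple* consists of signs $\iota_1,\iota_2$ and nonzero $\xi_1,\xi_2,\xi_3\in\mathbb T^d$ with $\xi_3=\iota_1\xi_1+\iota_2\xi_2$ modulo $2\pi\mathbb Z^d$. We put $\omega_i=\omega(\xi_i)$ and

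$$\Omega=\omega_3-\iota_1\omega_1-\iota_2\omega_2,\qquad\Theta=\max_{i,j}|\theta(\xi_i)-\theta(\xi_j)|.$$

The two largest $\omega_i$ are comparable.

A *KP triple* for the direction $e$ is defined in the same way, with $\xi_i$ in the half-plane $\mathbb R^2_e=\{k_\parallel>0\}$ and with the sum taken in $\mathbb R^2$. Its phase $\Omega_e$ is formed with $\omega_e$. We let $\Theta_e$ be the largest difference between the slopes $\xi_{i,\perp}/\xi_{i,\parallel}$.

### 2.2. The phase functions

**Lemma 2.1.**

(i) *For every unit vector $e$, we have $1-e\cdot\nabla\omega(k)\sim\omega(k)^2+|e-\theta(k)|^2$.*

(ii) *Every lattice triple satisfies $|\Omega|\gtrsim\omega_{\min}(\omega_{\max}+\Theta)^2$.*

(iii) *If $d=2$ and $|k|,|\theta(k)-e|\le\rho\le\frac12$, then*

$$|\gamma-e|\lesssim\rho,\qquad|\omega-k_\parallel|\lesssim\rho^3,\qquad|\omega-\omega_e|\lesssim\rho^4.$$

*Proof.* Since $\omega\gamma_\nu=\sin k_\nu+i(1-\cos k_\nu)$, we have

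$$|\gamma|=1,\qquad\operatorname{Re}\gamma=\nabla\omega,\qquad\sum_\nu\operatorname{Im}\gamma_\nu=\frac\omega2,\qquad\gamma=\theta+O(\omega).\tag{2.1}$$

(i) The left-hand side equals $\frac12|e-\gamma|^2$. The third identity in (2.1) gives $|e-\gamma|\gtrsim\omega$, and the fourth then gives $|e-\gamma|\sim\omega+|e-\theta|$.

(ii) If both signs are negative, then $\Omega\ge\omega_{\min}$, which suffices. Otherwise we relabel so that $\xi_3=\xi_1+\xi_2$. Then $\omega_3=|\omega_1\overline{\gamma(\xi_1)}+\omega_2\gamma(\xi_2)|$, and therefore

$$|\Omega|=\frac{\omega_1\omega_2}{\omega_1+\omega_2+\omega_3}\,\big|\overline{\gamma(\xi_1)}-\gamma(\xi_2)\big|^2.$$

The fraction is at least $\omega_{\min}/4$. As in (i), (2.1) yields

$$\big|\overline{\gamma(\xi_1)}-\gamma(\xi_2)\big|\gtrsim\omega_1+\omega_2+|\theta(\xi_1)-\theta(\xi_2)|.$$

If $\xi_1+\xi_2$ leaves the cube, then $\omega_1+\omega_2\gtrsim1\gtrsim\Theta$. If it does not, then $\theta(\xi_3)$ lies on a shortest arc from $\theta(\xi_1)$ to $\theta(\xi_2)$, so that $\Theta=|\theta(\xi_1)-\theta(\xi_2)|$.

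(iii) Use (2.1) and the expansions $\omega=|k|-\kappa_{\theta(k)}|k|^3+O(|k|^5)$ and $|k|=k_\parallel+k_\perp^2/(2k_\parallel)+O(\rho^5)$. ∎

The next lemma is a standard consequence of stationary phase and van der Corput's lemma [St, Chapter VIII].

**Lemma 2.2.** *Let $\Phi$ be real and smooth on a fixed disc about $0\in\mathbb R^2$, with $\partial_1^2\Phi(0)\ne0$. For smooth $\psi$ supported sufficiently near $0$, let*

$$J=\int e^{i\lambda(\Phi(\zeta)-x\cdot\zeta)}\psi(\zeta)\,d\zeta.$$

*The following bounds hold uniformly in $x\in\mathbb R^2$.*

(i) *If $|\det\nabla^2\Phi|\ge\rho$ on the disc, with $0<\rho\le1$, then $|J|\lesssim\rho^{-1/2}|\lambda|^{-1}$. The constant and the admissible support depend only on a lower bound for $|\partial_1^2\Phi(0)|$ and on bounds for finitely many derivatives of $\nabla^2\Phi$ and $\psi$.*

(ii) *Suppose that $\Phi(0)=0$ and $\nabla\Phi(0)=0$. If the restriction of $\Phi$ to the curve $\{\partial_1\Phi=0\}$ vanishes to order at most four at $0$, then $|J|\lesssim_{\Phi,\psi}|\lambda|^{-3/4}$.*

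*Proof.* We may assume that $|\lambda|\ge1$ and $\nabla\Phi(0)=0$. If $|x_1|$ exceeds a small constant, integration by parts in $\zeta_1$ gives $O(|\lambda|^{-1})$. Otherwise, let $\zeta_1=g(\zeta_2,x_1)$ solve $\partial_1\Phi=x_1$. Stationary phase in $\zeta_1$ gives

$$J=|\lambda|^{-1/2}\int e^{i\lambda\Psi(\zeta_2)}\psi_1(\zeta_2)\,d\zeta_2+O(|\lambda|^{-1}),\qquad\Psi=\Phi(g,\zeta_2)-x_1g-x_2\zeta_2,$$

with $\psi_1$ bounded in $C^1$. In case (i), $|\Psi''|=|\det\nabla^2\Phi/\partial_1^2\Phi|\gtrsim\rho$. In case (ii), a derivative of $\Psi$ of order two, three, or four stays away from zero for small $(\zeta_2,x_1)$. Van der Corput's lemma finishes the proof. ∎

### 2.3. Function spaces

For $d=2$, we fix

$$\eta=10^{-3},\qquad b=\tfrac12+\eta,\qquad c_*=\eta/20.$$

Let $0<h\le1$. For $w:\mathbb R\to L^2(\mathbb T^2)$ with temporal Fourier transform $\widetilde w(\sigma,k)$, define

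$$\|w\|_X=\|\langle\sigma\rangle^b\beta\widetilde w\|,\qquad\|w\|_Y=\|\langle\sigma\rangle^{b-1}\beta\widetilde w\|,\qquad\beta=1+\frac{\langle\sigma\rangle^{1/4}}{\langle\omega/h\rangle^{3/4}}.$$

The spaces $X_e,Y_e$ are obtained by replacing $\mathbb T^2$ and $\omega$ with $\mathbb R^2_e$ and $k_\parallel$. For functions supported in a part of the square where $\omega\sim k_\parallel$, the two versions of each norm are equivalent. Fix $\chi\in C_c^\infty(\mathbb R)$ with $\chi=1$ on $[0,1]$.

**Lemma 2.3.** *Uniformly in $h$, in $m\in\mathbb R$, and in intervals $I$, we have*

$$\|w\|_{L^\infty L^2}\lesssim\|w\|_X\lesssim\|w\|_{H^1L^2},\qquad\|\mathbf 1_IF\|_Y\lesssim\|F\|_Y\lesssim\|F\|_{L^2L^2},$$

$$\Big\|\chi(s-m)\Big(f+\int_m^sF\,ds'\Big)\Big\|_X\lesssim\|f\|+\|F\|_Y.$$

*The same estimates hold for $X_e,Y_e$.*

*Proof.* For fixed $k$, the norm of $X$ is equivalent to a weighted sum of the norms of $H^{b'}(\mathbb R)$ with $b'=b$ and $b'=b+\frac14$. The norm of $Y$ is equivalent to the same sum with $H^{b'-1}(\mathbb R)$. Since $\frac12<b'<1$, the corresponding scalar estimates are classical; see [Ta, Section 2.6]. We square them and integrate in $k$. ∎

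For $d\ge3$, we use the 2-variation

$$[w]_{V^2(I)}=\sup_{t_0<\dots<t_K\text{ in }I}\Big(\sum_i\|w(t_i)-w(t_{i-1})\|^2\Big)^{1/2}.$$

Let $Q_{\le\lambda}$ be convolution in time with $\lambda\varphi(\lambda\,\cdot)$, where $\widehat\varphi\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. Put $Q_{>\lambda}=1-Q_{\le\lambda}$. We quote the following facts from [HHK, Section 2].

**Lemma 2.4.** *Let $w:\mathbb R\to L^2(\mathbb T^d)$ be right-continuous and compactly supported, and write $\|w\|_{V^2}=[w]_{V^2(\mathbb R)}$.*

(i) *We have $\|w\|_{L^\infty L^2}\le\|w\|_{V^2}$ and $\|Q_{>\lambda}w\|_{L^2L^2}\lesssim\lambda^{-1/2}\|w\|_{V^2}$.*

(ii) *If $2<\mathsf q<\infty$ and $\|S(t)P_Nf\|_{L^{\mathsf q}\ell^{\mathsf r}}\le K\|f\|$ for all $f$, then $\|S(t)P_Nw(t)\|_{L^{\mathsf q}\ell^{\mathsf r}}\lesssim_{\mathsf q}K\|w\|_{V^2}$.*

Part (ii) also holds with $Q_{\le\lambda}w$ on the left, because this function is an average of time translates of $w$.

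## 3. Global bound and reformulation of the equations

*Proof of Proposition 1.1.* Since $\ell^2\subset\ell^\infty$, the right-hand side of (1.2) is a locally Lipschitz vector field on $\mathcal H$. Along a local solution,

$$\frac{dH}{dt}=\sum_{n,\nu}\big(V_\nu'(r_\nu)D_\nu p-pD_\nu^*V_\nu'(r_\nu)\big)=0.$$

By (1.3), $|2H(z)-\|z\|^2|\lesssim\|z\|^3$ for $\|z\|\le1$. A continuity argument gives the stated bound, and hence global existence. ∎

Write

$$W_\nu(r)=V_\nu'(r)-r=\tfrac12\alpha_\nu r^2+W_\nu^{(3)}(r),$$

where $|W_\nu^{(3)}(r)|\lesssim|r|^3$ for bounded $r$. In terms of $a$, system (1.2) reads

$$\partial_ta=-i\omega a-\frac i2\,\omega\sum_\nu\overline{\gamma_\nu}\,\mathcal FW_\nu(r_\nu).\tag{3.1}$$

Let $d=2$ and $0<h\le1$. We introduce the slow time $s=h^3t$ and the profile

$$w(s)=h^{-1/2}e^{it\omega}a(t),\qquad\text{so that}\qquad r_\nu=2h^{1/2}\operatorname{Re}S(h^{-3}s)(\gamma_\nu w).\tag{3.2}$$

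With $w^+=w$ and $w^-=\overline w$, equation (3.1) becomes

$$\partial_sw=B(w,w)+\mathcal R(w).\tag{3.3}$$

The quadratic term is an integral over lattice triples:

$$B(w_1,w_2)(s,\xi_3)=-ih^{-5/2}\sum_{\iota_1,\iota_2}\int e^{ih^{-3}s\Omega}\,\mathfrak m\,w_1^{\iota_1}(s,\xi_1)\,w_2^{\iota_2}(s,\xi_2)\,d\xi_1,\tag{3.4}$$

$$\mathfrak m=\frac{\omega_3}4\sum_\nu\alpha_\nu\overline{\gamma_\nu(\xi_3)}\,\gamma_\nu^{\iota_1}(\xi_1)\,\gamma_\nu^{\iota_2}(\xi_2).$$

The remainder, with $r_\nu$ given by (3.2), is

$$\mathcal R(w)=-\frac i2h^{-7/2}\,\omega\,e^{ih^{-3}s\omega}\sum_\nu\overline{\gamma_\nu}\,\mathcal FW^{(3)}_\nu(r_\nu).$$

Similarly, let $u\in C(\mathbb R;H^2)$ solve (1.5). The restriction of $v(s)=h^{-1/2}e^{it\omega_e}\widehat u(t)$ to $\mathbb R^2_e$ belongs to $C^1(\mathbb R;L^2)$ and satisfies

$$\partial_sv=B_e(v,v).\tag{3.5}$$

Here $B_e$ is given by (3.4) with KP triples, the phase $\Omega_e$, and the symbol $\mathfrak m_e=\mu_e\xi_{3,\parallel}$.

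If $g$ is a function of the triple, then $B[g]$ and $B_e[g]$ denote these operators with the symbol multiplied by $g$. The distance of a triple from the KP-II regime is measured by

$$\Lambda=1+\frac{\omega_{\max}+\Theta}h,\qquad\Lambda_e=1+\frac{\max_i\xi_{i,\parallel}+\Theta_e}h.$$

## 4. Key trilinear estimates

Apart from Lemma 4.1, this section concerns $d=2$. All constants are independent of $h$ and $e$.

### 4.1. Linear estimates

The decay of $S(t)$ in dimensions two and three was analyzed by Schultz [Sch]. We include a proof of the frequency-localized bounds that we need.

**Lemma 4.1.** *There is $N_0>0$ such that the following holds.*

(i) *If $d=2$, then for $N\le N_0$ and every bounded interval $I$,*

$$\|S(t)P_Nf\|_{L^4(\mathbb R;\ell^4)}\lesssim\|f\|,\qquad\|S(t)f\|_{L^4(I;\ell^4)}\lesssim|I|^{1/16}\|f\|.$$

(ii) *If $d\ge3$ and $(\mathsf q,\mathsf r)\in\{(3,6),(4,4),(6,3)\}$, then for all $N$,*

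$$\|S(t)P_Nf\|_{L^{\mathsf q}(\mathbb R;\ell^{\mathsf r})}\lesssim N^{2/\mathsf q}\|f\|.$$

*Proof.* We estimate the kernel $\int e^{i(n\cdot k-t\omega)}\psi(k)\,dk$ for smooth cutoffs $\psi$. With $\mathsf c_\nu=\cos k_\nu$, $\mathsf s_\nu=\sin k_\nu$, and $\mathsf v=\nabla\omega=\mathsf s/\omega$, we have

$$\omega\nabla^2\omega=\operatorname{diag}(\mathsf c_\nu)-\mathsf v\mathsf v^T.\tag{4.1}$$

For $d=2$, this gives

$$\omega^4\det\nabla^2\omega=-\mathsf c_1(1-\mathsf c_2)^2-\mathsf c_2(1-\mathsf c_1)^2.\tag{4.2}$$

**Step 1:** $|k|\sim N\le N_0$.

The functions $\Phi(\zeta)=\omega(N\zeta)/N$ are uniformly smooth on $|\zeta|\sim1$ and converge to $|\zeta|$ as $N\to0$. We apply Lemma 2.2(i) on finitely many patches, with $|\lambda|=N|t|$.

For $d=2$, we take the first coordinate in the angular direction. By (4.2), $|\det\nabla^2\Phi|\sim N^2$, so the kernel is $O(|t|^{-1})$. For $d\ge3$, we use two angular directions, for which $\rho\sim1$, and integrate trivially in the others. The kernel is $O(N^{d-1}|t|^{-1})$.

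**Step 2:** a neighborhood of a point $k\ne0$, for $d=2$.

We claim the bound $O(|t|^{-3/4})$. If the Hessian at $k$ is invertible, this follows from Lemma 2.2(i). Otherwise, let $l(\zeta)=\omega(k)+\mathsf v\cdot\zeta$ and $\Phi(\zeta)=\omega(k+\zeta)-l(\zeta)$. Then

$$(\omega(k+\zeta)+l)\,\Phi=\sum_\nu\Big(\mathsf c_\nu\zeta_\nu^2-\frac{\mathsf s_\nu}3\zeta_\nu^3-\frac{\mathsf c_\nu}{12}\zeta_\nu^4\Big)-(\mathsf v\cdot\zeta)^2+O(|\zeta|^5).\tag{4.3}$$

Suppose that $\mathsf c_1\mathsf c_2\ne0$, and put $g_\nu=(1-\mathsf c_\nu)^2/\mathsf c_\nu$. By (4.2) and $k\neq0$, we have $g_1=-g_2\ne0$. Thus $\mathsf c_1\ne\mathsf c_2$ and $\mathsf c_1^{-1}+\mathsf c_2^{-1}=4-\mathsf c_1-\mathsf c_2>0$. The null space of (4.1) is spanned by $(\mathsf s_\nu/\mathsf c_\nu)_\nu$. On this vector, the cubic part of (4.3) equals

$$-\frac13\sum_\nu\frac{\mathsf s_\nu^4}{\mathsf c_\nu^3}=-\frac{g_1}3\Big(\frac1{\mathsf c_1}-\frac1{\mathsf c_2}\Big)\Big(2+\frac1{\mathsf c_1}+\frac1{\mathsf c_2}\Big)\ne0.$$

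Taking the null direction as the second axis, we can apply Lemma 2.2(ii) with order three.

If $\mathsf c_1\mathsf c_2=0$, then (4.2) forces $\mathsf c_1=\mathsf c_2=0$. By symmetry, let $k=(\frac\pi2,\frac\pi2)$. Put $\zeta=(x+y,x-y)$, and give $x$ weight two and $y$ weight one. By (4.3), $4\Phi=-x^2-2xy^2$ up to terms of weight at least five. On $\{\partial_x\Phi=0\}$ we get $x=-y^2+O(y^3)$ and $4\Phi=y^4+O(y^5)$. Lemma 2.2(ii) applies again.

**Step 3:** a neighborhood of a point $k\ne0$, for $d\ge3$.

We claim the bound $O(|t|^{-1})$. If (4.1) has rank at least two, we use Lemma 2.2(i) in two eigendirections. Otherwise $\operatorname{diag}(\mathsf c_\nu)$ has rank at most two, so some $\mathsf c_\nu=0$, and then $\mathsf v_\nu\ne0$. The principal minors

$$\mathsf c_\nu\mathsf c_{\nu'}-\mathsf c_\nu\mathsf v_{\nu'}^2-\mathsf c_{\nu'}\mathsf v_\nu^2,\qquad \nu'\neq\nu,$$

vanish, which forces all the cosines to be zero.

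At a small distance $\rho$ from one of these finitely many points, we have $|\mathsf c|\sim\rho$ and $|\partial_\nu^2\omega|\sim1$. The minors equal $-(\mathsf c_\nu+\mathsf c_{\nu'})/(2d)+O(\rho^2)$. Since $d\ge3$, one of them has size $\gtrsim\rho$.

Cover each dyadic shell by $O(1)$ balls, on each of which a fixed minor has this size. Rescale by $\rho$ and apply Lemma 2.2(i) in the two corresponding variables, with $|\lambda|=\rho^2|t|$. The shell contributes $O(\rho^{d-5/2}|t|^{-1})$, which is summable.

**Step 4:** conclusion.

For $d=2$, the full kernel is bounded by a constant times

$$|t|^{-3/4}+\sum_{N\le N_0}\min(N^2,|t|^{-1})\lesssim|t|^{-3/4}.$$

Interpolation with the $\ell^2$ bound gives the $\ell^{4/3}\to\ell^4$ bound $|t|^{-3/8}$, which is at most $|I|^{1/8}|t|^{-1/2}$ for $|t|\le|I|$. At a frequency $N\le N_0$, it gives $|t|^{-1/2}$. For $d\ge3$, the $\ell^{\mathsf r'}\to\ell^{\mathsf r}$ bound at frequency $N$ is $(N^2/|t|)^{2/\mathsf q}$. The lemma follows from the $TT^*$ argument and the Hardy-Littlewood-Sobolev inequality. ∎

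**Corollary 4.2.** *On any interval $I$ of length one,*

$$\|S(h^{-3}s)w(s)\|_{L^4(I;\ell^4)}\lesssim h^{9/16}\|w\|_{H^bL^2}.\tag{4.4}$$

*If $\widetilde w$ is supported where $\omega\sim hN$ and $\langle\sigma\rangle\lesssim L$, then*

$$\|S(h^{-3}s)w(s)\|_{L^4(\mathbb R;\ell^4)}\lesssim h^{3/4}\langle N\rangle^{3/16}L^{1/2}\|w\|_{L^2L^2}.\tag{4.5}$$

*Proof.* On unit intervals, both bounds follow from Lemma 4.1(i), Fourier inversion in $s$, and the Cauchy-Schwarz inequality in $\sigma$. For (4.5), note that $h^{-1}\sim N$ when $hN\gtrsim N_0$.

To pass to $\mathbb R$, choose a Schwartz function $\psi$ with compact Fourier support and $|\psi|\ge1$ on $[0,1]$. Apply the bound on $[m,m+1]$ to $\psi(\cdot-m)w$ and sum over $m\in\mathbb Z$. ∎

### 4.2. Bilinear estimates

The following transversality estimate is the lattice counterpart of the bilinear estimate for KP-II in [Ha, HHK].

**Lemma 4.3.** *If $M\ll N$, then*

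$$\|S(t)P_Mf\cdot S(t)P_Ng\|_{L^2(\mathbb R;\ell^2)}\lesssim(M/N)^{1/2}\|f\|\|g\|.$$

*Proof.* Assume that $f=P_Mf$ and $g=P_Ng$. The Fourier transform of the product is supported where $\omega(k)\sim N$. In polar coordinates, it is a constant multiple of

$$\int_{S^1}\int_{0<\rho\lesssim M}e^{-it\Psi(\rho)}f(\rho e)g(k-\rho e)\,\rho\,d\rho\,de,\qquad\Psi(\rho)=\omega(\rho e)+\omega(k-\rho e).$$

By Lemma 2.1(i) and $M\ll N$,

$$\Psi'(\rho)=\big(1-e\cdot\nabla\omega(k-\rho e)\big)-O(M^2)\gtrsim N^2+|e\times\theta(k)|^2.$$

Here we used $e\times(k-\rho e)=e\times k$. If $k-\rho e$ leaves the square, then $N\sim1$ and the term $N^2$ suffices.

Change variables from $\rho$ to $\Psi$ and use Plancherel's identity in $t$. Minkowski's inequality and the Cauchy-Schwarz inequality in $e$ then bound the squared $L^2_t$-norm by a constant times

$$\int_{S^1}\frac{M\,de}{N^2+|e\times\theta(k)|^2}\int|f(\xi)g(k-\xi)|^2d\xi\lesssim\frac MN\int|f(\xi)g(k-\xi)|^2d\xi.$$

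Integration in $k$ completes the proof. ∎

### 4.3. Trilinear uniform estimates

We come to the main estimate. For KP-II itself, a related smoothing effect was found in [IMT].

**Proposition 4.4.** *If $|g|\le\Lambda^\eta$ and $|g_e|\le\Lambda_e^\eta$, then*

$$\|B[g](w_1,w_2)\|_Y\lesssim\|w_1\|_X\|w_2\|_X,\qquad\|B_e[g_e](v_1,v_2)\|_{Y_e}\lesssim\|v_1\|_{X_e}\|v_2\|_{X_e}.$$

*Proof.* Fix the signs. By duality, the first estimate follows from

$$h^{-5/2}\int\omega_3\Lambda^\eta\prod_{i=1}^3f_i(\sigma_i,\xi_i)\lesssim\|\langle\sigma\rangle^b\beta f_1\|\,\|\langle\sigma\rangle^b\beta f_2\|\,\|\langle\sigma\rangle^{1-b}\beta^{-1}f_3\|\tag{4.6}$$

for $f_i\ge0$. The integral is taken in $(\sigma_1,\xi_1,\sigma_2,\xi_2)$, over lattice triples, with $\sigma_3=\iota_1\sigma_1+\iota_2\sigma_2+h^{-3}\Omega$.

**Step 1:** dyadic bounds.

Let $f_i$ be supported where $\omega\sim hN_i$ and $\langle\sigma\rangle\sim L_i$, with $N_i>0$ and $L_i\ge1$ dyadic. Put

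$$M=\min N_i,\qquad N=\max N_i,\qquad L=\max L_i,\qquad G=\frac L{\min(1,M)}.$$

By Lemma 2.1(ii), on the support of the integrand we have

$$L\gtrsim MN^2,\qquad\Theta\lesssim h(L/M)^{1/2},\qquad\Lambda\lesssim G^{1/2}.\tag{4.7}$$

Let $K$ be the best constant in

$$h^{-3/2}\int f_1f_2f_3\le K\prod_iL_i^{1/2}\|f_i\|.$$

We claim that

$$K\lesssim\langle N\rangle^{3/8}L^{-1/2},\tag{4.8}$$

$$K\lesssim(M/N)^{1/2}L_l^{-1/2}\quad\text{if }M\ll N\text{ and }N_l\sim N,\tag{4.9}$$

$$K\lesssim M^{3/4}L^{-1/4}.\tag{4.10}$$

Set $u_i(s)=S(h^{-3}s)\int e^{is\sigma}f_i(\sigma)\,d\sigma$. Then $\int f_1f_2f_3$ is a constant multiple of $\int\sum_nu_1^{\iota_1}u_2^{\iota_2}\overline{u_3}\,ds$.

For (4.8), place the factor with the largest $L_i$ in $L^2\ell^2$ and apply (4.5) to the other two.

For (4.9), place $u_l$ in $L^2\ell^2$ and apply Lemma 4.3 to the other two, for fixed values of their variables $\sigma$. The change of time gives $h^{3/2}$, and each integration in $\sigma$ gives $L_i^{1/2}$.

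For (4.10), first integrate in the $\sigma_i$. This gives at most $C(\min L_i)^{1/2}\prod_i\|f_i(\cdot,\xi_i)\|_{L^2_\sigma}$. Choose $i$ with $N_i=M$ and fix another frequency $\xi_j$. By (4.7), $\xi_i$ lies in a sector of area $O(h^3M^{3/2}L^{1/2})$. The Cauchy-Schwarz inequality in $\xi_i$ and then in $\xi_j$ gives (4.10).

**Step 2:** gain in the largest frequency.

Let $\beta_i=1+L_i^{1/4}\langle N_i\rangle^{-3/4}$ and

$$\mathcal Q=\frac{N_3K\beta_3}{\beta_1\beta_2}.$$

Since $\beta_3\lesssim L^{1/4}$, (4.8) and (4.10) imply

$$\mathcal Q\lesssim\langle N\rangle^{11/8}L^{-1/4},\qquad\mathcal Q\lesssim NM^{3/4}\le\langle N\rangle^{7/4}\min(1,M)^{3/4}.\tag{4.11}$$

We now show that

$$\mathcal Q\lesssim\langle N\rangle^{-1/32}.\tag{4.12}$$

By (4.11), we may assume that $N\ge1$.

**Case 1:** $N_3\lesssim M$.

By (4.7), $L\gtrsim\langle M\rangle^3$, and so $\beta_3\lesssim L^{1/4}M^{-3/4}$. Then (4.8) and (4.7) give

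$$\mathcal Q\lesssim M^{1/4}N^{3/8}L^{-1/4}\lesssim N^{-1/8}.$$

In the remaining cases we may assume, by symmetry, that $M=N_1\ll N_2\sim N_3\sim N$. Put $L'=\max(L_2,L_3)$.

**Case 2:** $L'=L$ or $L'\ge MN^2$.

Here $L'\gtrsim MN^2$, and (4.9) yields

$$\mathcal Q\lesssim(MN)^{1/2}\big(L'^{-1/2}+L'^{-1/4}N^{-3/4}\big)\lesssim N^{-1/2}.$$

**Case 3:** $L_1=L$ and $L'<MN^2$.

Here $\beta_3\lesssim1$ and $\beta_1\ge L^{1/4}\langle M\rangle^{-3/4}$. From (4.8) and (4.7), we get

$$\mathcal Q\lesssim N^{11/8}L^{-3/4}\langle M\rangle^{3/4}\lesssim N^{-1/8}(\langle M\rangle/M)^{3/4}.$$

This suffices if $M\ge1$. If $M<1$, then (4.10) also gives $\mathcal Q\lesssim NM^{3/4}L^{-1/2}\lesssim M^{1/4}$. The geometric mean of these two bounds, with weights $\frac14$ and $\frac34$, is (4.12).

**Step 3:** summation.

Multiply the two bounds in (4.11) by the hundredth power of (4.12). The powers of $\langle N\rangle$ cancel, and we obtain $\mathcal Q^{102}\lesssim G^{-1/4}$. Hence each dyadic piece satisfies (4.6) with a constant

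$$\lesssim G^{\eta/2}L_3^\eta\,\mathcal Q\lesssim G^{\frac32\eta-\frac1{408}},$$

and the exponent is negative. For a given $G$, we have $1\le L_i\le G$ and $G^{-1}\le N_i\lesssim G^{1/2}$. There are thus $O(\log^6(2G))$ pieces, and summation over dyadic $G\ge1$ proves (4.6).

**Step 4:** the KP-II estimate.

We need (4.6) for KP triples, with $\xi_{3,\parallel}$, $\Lambda_e$, $\Omega_e$, and the weight of $X_e$. The substitution $k_\parallel=h\zeta_1$, $k_\perp=h^2\zeta_2$ shows that this inequality does not depend on $h$.

Fix continuous functions $f_i(\sigma,\zeta)\ge0$ with compact support in $\{\zeta_1>0\}$, and insert them in (4.6) through this substitution. For small $h$, no sum of frequencies leaves the square. Both sides carry the factor $h^{9/2}$. By Lemma 2.1(iii), the quantities $h^{-3}\Omega$, $\omega/h$, and $\Lambda$ converge to their KP-II counterparts as $h\to0$, uniformly on the supports.

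The limit is the desired inequality, with the same constant. It extends to all $f_i\ge0$ by density and Fatou's lemma. ∎

### 4.4. Trilinear difference estimates

We compare the two nonlinearities on a bounded frequency region, as is done for the chain in [HJ]. Outside this region, the gain in Proposition 4.4 takes the place of additional regularity.

**Lemma 4.5.** *Let $h$ be sufficiently small, and let $\{e_j\}$ be an $\ell$-net with $h^{23/25}\le\ell\le h^{9/10}$. Suppose that*

$$\|w\|_X\le A,\qquad\sum_j\|v_j\|_{X_{e_j}}^2\le A^2,\qquad A\le1.$$

*Then, for $I=[m,m+1]$,*

$$\Big(\sum_j\big\|\mathbf 1_I\phi_j\big(B(w,w)-B_{e_j}(v_j,v_j)\big)\big\|_Y^2\Big)^{1/2}\lesssim A\Big(\sum_j\|\phi_j(w-v_j)\|_X^2\Big)^{1/2}+\langle m\rangle h^{c_*}.$$

*Proof.* Put $R=h^{-1/20}$, so that $R^{-\eta}=h^{c_*}$ and $hR/\ell\le h^{3/100}$. Let $g_j$ be the indicator of the lattice triples with $\xi_3\in\Sigma_j$ and $\Lambda\le R$. All three frequencies of such a triple lie in

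$$\Sigma_j'=\{k:|k|\le\ell,\ |\theta(k)-e_j|\le3\ell\}.$$

Hence it is also a KP triple for $e_j$, and we extend $g_j$ by zero to all other KP triples. The sets $\Sigma_j'$ have bounded overlap and area $O(\ell^3)$. On $\Sigma_j\cup\Sigma_j'$, the lattice norms and the KP-II norms are equivalent.

Let $w_j'=\mathbf 1_{\Sigma_j'}w$ and $v_j'=\mathbf 1_{\Sigma_j'}v_j$. Since $B[g_j]$ is symmetric and real-bilinear, the $j$-th difference is the sum of

$$\begin{aligned}
\mathrm I_j&=\phi_jB[\mathbf 1_{\Lambda>R}](w,w),\\
\mathrm{II}_j&=-\phi_jB_{e_j}[1-g_j](v_j,v_j),\\
\mathrm{III}_j&=\phi_j\big(B[g_j]-B_{e_j}[g_j]\big)(v_j',v_j'),\\
\mathrm{IV}_j&=\phi_jB[g_j](w_j'-v_j',w_j'+v_j').
\end{aligned}$$

For $\mathrm I_j$, Proposition 4.4 and $\sum_j\phi_j^2\le1$ give $\sum_j\|\mathrm I_j\|_Y^2\lesssim R^{-2\eta}$.

For $\mathrm{II}_j$, consider a KP triple with $\xi_3\in\Sigma_j$ and $\Lambda_{e_j}\le R/2$. Its slopes are at most $1$ in absolute value, so $|\xi_i|\le2\xi_{i,\parallel}\le hR$. Also $\Theta\le\Theta_{e_j}$. It is therefore a lattice triple with $\Lambda\le2\Lambda_{e_j}\le R$, and $g_j=1$ on it. Thus only triples with $\Lambda_{e_j}>R/2$ contribute, and Proposition 4.4 gives

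$$\|\mathrm{II}_j\|_Y\lesssim R^{-\eta}\|v_j\|^2_{X_{e_j}}.$$

For $\mathrm{III}_j$, Lemma 2.1(iii) gives $|\mathfrak m|\lesssim\ell$, $|\mathfrak m-\mathfrak m_{e_j}|\lesssim\ell^2$, and $|\Omega-\Omega_{e_j}|\lesssim\ell^4$. By Young's inequality, for $s\in I$,

$$\|\mathrm{III}_j(s)\|\lesssim h^{-5/2}\big(\ell^2+\langle m\rangle h^{-3}\ell^5\big)\ell^{3/2}\|v_j(s)\|^2\lesssim\langle m\rangle h^{7/20}\|v_j\|^2_{X_{e_j}}.$$

By Lemma 2.3, the same bound holds for $\|\mathbf 1_I\mathrm{III}_j\|_Y$.

For $\mathrm{IV}_j$, we move the cutoff to the first argument:

$$\mathrm{IV}_j=B[g_j]\big(\phi_j(w-v_j),w_j'+v_j'\big)+B\big[g_j(\phi_j(\xi_3)-\phi_j(\xi_1))\big](w_j'-v_j',w_j'+v_j').$$

On the support of $g_j$, we have $|\phi_j(\xi_3)-\phi_j(\xi_1)|\lesssim hR/\ell$. Proposition 4.4 then yields

$$\|\mathrm{IV}_j\|_Y\lesssim A\|\phi_j(w-v_j)\|_X+h^{3/100}\big(\|w_j'\|_X^2+\|v_j\|^2_{X_{e_j}}\big).$$

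Since $\sum_j\|w_j'\|_X^2\lesssim1$, the lemma follows by taking $\ell^2$-norms in $j$. ∎

### 4.5. Estimate on the remainder term

**Lemma 4.6.** *If $\|w\|_X\le1$ and $I$ is an interval of length at most one, then $\|\mathbf 1_I\mathcal R(w)\|_Y\lesssim h^{1/8}$.*

*Proof.* Write $\mathbf 1_I\mathcal R(w)=h^{-2}\omega F$. By (3.2) and (4.4), the function $h^{-1/2}r_\nu$ is $O(1)$ in $L^\infty\ell^\infty$ and $O(h^{9/16})$ in $L^4(I;\ell^4)$. Hölder's inequality gives

$$\|F\|_{L^2L^2}\lesssim h^{9/8},\qquad\|F\|_{H^{-b}L^2}\lesssim h^{9/4},$$

where the second bound uses (4.4) also for the dual function. Since $1-b\ge\frac89b$ and $\frac34-b\ge\frac13b$, interpolation yields

$$\|F\|_{H^{b-1}L^2}\lesssim h^{17/8},\qquad\|F\|_{H^{b-3/4}L^2}\lesssim h^{3/2}.$$

Finally, $\omega\lesssim1$ and $\omega\langle\omega/h\rangle^{-3/4}\lesssim h^{3/4}$. Hence

$$\|\mathbf 1_I\mathcal R(w)\|_Y\lesssim h^{-2}\big(h^{17/8}+h^{3/4}h^{3/2}\big)\lesssim h^{1/8}.\qquad∎$$

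## 5. Convergence of dynamics

We fix a small $\delta>0$, depending only on the potentials, and set

$$h=E/\delta^2,\qquad\ell=E^{9/10}.$$

We then choose $E_0$ so small that $h^{1/8}\le\delta$ and that $h,\ell$ satisfy the hypotheses of Lemma 4.5. Implicit constants do not depend on $\delta$.

### 5.1. A priori bounds for solutions

For $m\ge0$ and $0\le\tau\le1$, let $\pi_{m,\tau}(s)$ be the point of $[m,m+\tau]$ nearest to $s$. Define

$$w^{m,\tau}(s)=\chi(s-m)\,w(\pi_{m,\tau}(s)).$$

**Proposition 5.1.** *Let $w$ be the profile (3.2) of a solution with $\|z(0)\|^2\le E$. Let $v$ be the profile of a solution to (1.5) with $H^\infty$ data and $\|v(0)\|\le\delta$. Then, for all $m\ge0$,*

$$\|w^{m,1}\|_X\lesssim\delta,\qquad\|v^{m,1}\|_{X_e}\lesssim\|v(0)\|.$$

*Proof.* Proposition 1.1 and (1.4) give $\|w(m)\|\le\delta$. Since $w\in C^1(\mathbb R;L^2)$, the map $\tau\mapsto w^{m,\tau}$ is continuous in $H^1L^2$. Hence $A(\tau)=\|w^{m,\tau}\|_X$ is continuous, and $A(0)\lesssim\delta$. By (3.3),

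$$w^{m,\tau}(s)=\chi(s-m)\Big(w(m)+\int_m^s\mathbf 1_{[m,m+\tau]}\big(B(w^{m,\tau},w^{m,\tau})+\mathcal R(w^{m,\tau})\big)\,ds'\Big).$$

As long as $A(\tau)\le1$, Lemma 2.3, Proposition 4.4, and Lemma 4.6 give

$$A(\tau)\lesssim\delta+A(\tau)^2+h^{1/8}.$$

A continuity argument shows that $A(1)\lesssim\delta$. The proof for $v$ is the same, using (3.5) and $\|v(m)\|=\|v(0)\|$. There is no remainder in this case. ∎

### 5.2. Proof of the decomposition into KP-II waves

*Proof of Theorem 1.2.* Truncating $\widehat u_j(0)$ to a large ball does not increase its norm. By continuous dependence in $L^2$, we may therefore assume that $u_j(0)\in H^\infty$. Let $v_j$ be the profile of $u_j$, so that $\sum_j\|v_j(0)\|^2\le\delta^2$. Put

$$\mathcal D(s)^2=\sum_j\|\phi_j(w(s)-v_j(s))\|^2,\qquad\Delta_m^2=\sum_j\|\phi_j(w^{m,1}-v_j^{m,1})\|_X^2.$$

Subtract (3.5) from (3.3) on $\Sigma_j$, multiply by $\phi_j$, and integrate from $m$. By Proposition 5.1, Lemma 4.5 applies to $w^{m,1}$ and $v_j^{m,1}$ with $A\lesssim\delta$. Together with Lemmas 2.3 and 4.6, it gives

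$$\Delta_m\lesssim\mathcal D(m)+\delta\Delta_m+\langle m\rangle h^{c_*}.$$

Since $\Delta_m$ is finite and $\delta$ is small, we absorb the second term and obtain

$$\sup_{m\le s\le m+1}\mathcal D(s)\lesssim\Delta_m\lesssim\mathcal D(m)+\langle m\rangle h^{c_*}.$$

Induction on $m$ yields $\mathcal D(s)\le Ce^{Cs}(\mathcal D(0)+h^{c_*})$ for all $s\ge0$.

Every frequency lies in at most two of the sets $\Sigma_j$, and $\sum_j\phi_j=1$. Thus

$$\Big\|w(s)-\sum_j\phi_jv_j(s)\Big\|\le\sqrt2\,\mathcal D(s).$$

We multiply the function on the left by $h^{1/2}e^{-it\omega}$. Since $h^{1/2}\mathcal D(0)=\mathcal D_0$ and $s=\delta^{-6}E^3t$, this is (1.6). ∎

### 5.3. Proof of the long-wave limit

*Proof of Theorem 1.3.* Each $u^\varepsilon_e$ solves (1.5). In this proof, all errors are uniform for $|t|\le T\varepsilon^{-3}$. Put $A=\varepsilon^{-1/100}$ and

$$K_e=\{k:\varepsilon/A\le k_\parallel\le A\varepsilon,\ |k_\perp|\le A\varepsilon^2\},\qquad a^\sharp(t)=\sum_{e\in\mathcal E}\mathbf 1_{K_e}\widehat u^\varepsilon_e(t).$$

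The set $\{U_e(s):|s|\le T\}$ is compact in $L^2$. Hence the part of $\widehat u_e^\varepsilon(t)$ outside $K_e\cup(-K_e)$ has norm $o(\varepsilon^{1/2})$.

On $K_e$, we have $|k|+|\theta(k)-e|\lesssim\varepsilon^{49/50}$. By Lemma 2.1(iii),

$$\gamma\to e\quad\text{and}\quad t(\omega-\omega_e)\to0\qquad\text{uniformly on }K_e.\tag{5.1}$$

From (1.4), we deduce that

$$\|\mathcal A^{-1}a^\sharp(t)-Z^\varepsilon(t)\|=o(\varepsilon^{1/2}).\tag{5.2}$$

In particular, $\mathcal A^{-1}a^\sharp(0)$ is an admissible choice of data. Any admissible data satisfy $\|\mathcal Az_0^\varepsilon-a^\sharp(0)\|=o(\varepsilon^{1/2})$.

Take $E=C_1\varepsilon$, with $C_1$ large in terms of the norms $\|U_e(0)\|$. For small $\varepsilon$, we extend $\mathcal E$ to an $E^{9/10}$-net by subdividing the arcs between its points. Let $u_j=u^\varepsilon_{e_j}$ if $e_j\in\mathcal E$, and $u_j=0$ otherwise.

For $e_j\in\mathcal E$, we have $1-\phi_j=O(\varepsilon^{2/25})$ on $K_{e_j}$. It follows that $\mathcal D_0=o(\varepsilon^{1/2})$. By (5.1), it also follows that the sum in (1.6) differs from $a^\sharp(t)$ by $o(\varepsilon^{1/2})$. Since $E^3|t|\le C_1^3T$, the theorem follows from (1.6) and (5.2). ∎

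## 6. Proof of scattering

The argument uses the same lower bound on the phase, now on the whole time axis. One frequency interaction cannot be summed by modulation estimates alone. There we insert the equation once more, in the spirit of the normal form method [Sh].

*Proof of Theorem 1.5.* Let $w=e^{it\omega}a$. By (3.1),

$$\partial_tw=F:=-\frac i2\,\omega\,e^{it\omega}\sum_\nu\overline{\gamma_\nu}\,\mathcal FW_\nu(r_\nu),\qquad r_\nu=2\operatorname{Re}S(t)(\gamma_\nu w).$$

**Step 1:** reduction to a trilinear sum.

For $T\ge0$ and dyadic $N\lesssim1$, set

$$A_N=\|P_Nw(0)\|+[P_Nw]_{V^2([0,T])},\qquad A=A(T)=\Big(\sum_NA_N^2\Big)^{1/2}.$$

We have $A(0)=\|a(0)\|$ and $0\le A(T')-A(T)\le\int_T^{T'}\|F\|\,dt$ for $T'\ge T$. Thus $A$ is finite and continuous.

The functions $w_N=\mathbf 1_{[0,T)}P_Nw$ satisfy $\|w_N\|_{V^2}\lesssim A_N$. By Lemmas 4.1(ii) and 2.4,

$$\|z\|_{L^4([0,T];\ell^4)}\lesssim\sum_NN^{1/2}A_N\lesssim A,\qquad\|W_\nu(r_\nu)\|_{L^2([0,T];\ell^2)}\lesssim A^2.\tag{6.1}$$

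Our goal is the bound

$$\Big(\sum_N[P_Nw]^2_{V^2([0,T])}\Big)^{1/2}\lesssim A^2+A^3,\tag{6.2}$$

with a constant independent of $T$.

By duality in $\ell^2$, $[P_{N_3}w]_{V^2([0,T])}$ is the supremum of $|\int_0^T\langle F,v\rangle\,dt|$ over step functions

$$v=\sum_i\mathbf 1_{[t_{i-1},t_i)}P_{N_3}f_i,\qquad 0\le t_0<\dots<t_K\le T,\qquad\sum_i\|f_i\|^2\le1.$$

These satisfy $\|v\|_{V^2}\le2$. We fix one such function for each $N_3$.

By (6.1), the terms $W_\nu^{(3)}$ contribute $O(N_3^{3/2}A^3)$, which is summable. The quadratic terms are bounded by a constant times a sum of expressions

$$N_3\Big|\int_{\mathbb R}\sum_nu_1u_2u_3\,dt\Big|.\tag{6.3}$$

Here $u_i$ is $S(t)y_i$ or its complex conjugate, with

$$y_1=\gamma_\nu w_{N_1},\qquad y_2=\gamma_\nu w_{N_2},\qquad y_3=N_3^{-1}\omega\gamma_\nu v.$$

**Step 2:** decomposition in modulation.

Let $M=\min N_i$ and $N=\max N_i$. Choose an ordering $(i,j,l)$ with $N_i=M$, so that $N_j\sim N_l\sim N$. Put $\lambda=cMN^2$ with $c>0$ small.

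By Lemma 2.1(ii), the integral in (6.3) vanishes if all three profiles carry $Q_{\le\lambda}$. It is therefore the sum of the integrals with the profiles

$$(Q_{>\lambda}y_i,\ y_j,\ y_l),\qquad(Q_{\le\lambda}y_i,\ Q_{>\lambda}y_j,\ y_l),\qquad(Q_{\le\lambda}y_i,\ Q_{\le\lambda}y_j,\ Q_{>\lambda}y_l).$$

In the last two terms, we place the factor with $Q_{>\lambda}$ in $L^2\ell^2$, the factor with index $i$ in $L^3\ell^6$, and the remaining factor in $L^6\ell^3$. By Lemmas 2.4 and 4.1(ii), they contribute

$$\lesssim N\lambda^{-1/2}M^{2/3}N^{1/3}A^2\sim M^{1/6}N^{1/3}A^2.$$

This is summable over all dyadic triples.

In the first term, the choice $L^2\ell^2\times L^4\ell^4\times L^4\ell^4$ gives the bound

$$N_3M^{-1/2}A_{N_1}A_{N_2}.\tag{6.4}$$

By symmetry, we may assume that $i=3$ or $i=1$.

**Case 1:** $i=3$.

Here (6.4) equals $M^{1/2}A_{N_1}A_{N_2}$. By the Cauchy-Schwarz inequality in $N_1\sim N_2$, the total contribution is $O(A^2)$.

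**Case 2:** $i=1$ and $M\ge N^2$.

Summing (6.4) over $M$ gives $O(AA_{N_2})$. Since $N_2\sim N_3$, this has norm $O(A^2)$ in $\ell^2_{N_3}$.

**Case 3:** $i=1$ and $M<N^2$.

Let $\mathcal K=\mathbf 1_{[0,\infty)}-\varphi*\mathbf 1_{[0,\infty)}$, which belongs to $L^1(\mathbb R)$. Then $Q_{>\lambda}y_1=\mathcal K(\lambda\,\cdot)*\partial_ty_1$, where

$$\partial_ty_1=\gamma_\nu P_M\big(w(0)\delta_0-w(T)\delta_T+\mathbf 1_{[0,T)}F\big)$$

and $\delta_0,\delta_T$ are Dirac masses.

By Bernstein's inequality, the two masses give a factor of size $O(\lambda^{-1}M^{3/2}A)$ in $L^1\ell^\infty$. Placing $u_2,u_3$ in $L^\infty\ell^2$, we bound their contribution by

$$\sum_{M<N^2}M^{1/2}N^{-1}AA_{N_2}\lesssim AA_{N_2}.$$

The term with $F$ gives a factor whose $L^2\ell^2$-norm is

$$\lesssim\lambda^{-1}M\sum_{\nu'}\|P_M\mathcal FW_{\nu'}(r_{\nu'})\|_{L^2([0,T];L^2)}.$$

Only $P_M\mathcal F(u_2u_3)$ pairs with this factor, and $N_3\lambda^{-1}M\sim N^{-1}$. The functions $u_2,u_3$ do not depend on $M$. By the Cauchy-Schwarz inequality in $M$, orthogonality, and (6.1), the contribution is

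$$\lesssim N^{-1}A^2\|u_2\|_{L^4\ell^4}\|u_3\|_{L^4\ell^4}\lesssim A^2A_{N_2}.$$

Taking the $\ell^2$-norm in $N_3\sim N_2$ completes the proof of (6.2).

**Step 3:** conclusion.

By (6.2), $A(T)\le\|a(0)\|+C(A(T)^2+A(T)^3)$. For small data, continuity gives $A(T)\le2\|a(0)\|$ for all $T$. The $L^4$ bound follows from (6.1).

By (6.2) and orthogonality, $[w]_{V^2([0,\infty))}\lesssim\|z_0\|^2$. A function of finite 2-variation has a limit as $t\to\infty$. We call this limit $a_+$. It satisfies $\|a_+-a(0)\|\lesssim\|z_0\|^2$, and (1.4) gives the convergence stated in the theorem. ∎
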